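# On the Shafarevich-Tate group of an isotrivial abelian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Saïdi and Tamagawa on isotrivial abelian varieties over function fields of curves over finitely generated fields: away from the characteristic, the Shafarevich-Tate group is finite and the discrete Shafarevich-Tate group is zero. The proof uses no specialisation theorem for Galois cohomology and no preliminary finiteness theorem for Selmer groups. It also shows that, in characteristic $p>0$, the discrete Shafarevich-Tate group has no $p$-torsion.

**Contents**

§0. Introduction
§1. Two Uniform Bounds
§2. The Constant Case
§3. The Isotrivial Case
§4. Discrete Selmer Groups

## §0. Introduction

Let $k$ be a field finitely generated over its prime field, of characteristic $p\ge 0$. Let $C$ be a smooth, separated, geometrically connected curve over $k$, proper or not, with function field $K$. For a closed point $c$ of $C$, denote by $k(c)$, $\mathcal O_c$ and $K_c$ the residue field, the completed local ring and its fraction field. Fix an abelian scheme $\mathcal A\to C$, with generic fibre $A$ and closed fibres $\mathcal A_c$. Its *Shafarevich-Tate group* is
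$$Ш(A)=Ш(A,C)=\operatorname{Ker}\Big(H^1(G_K,A)\to\prod_c H^1(G_{K_c},A)\Big).$$
This is a torsion group. We denote its prime-to-$p$ part by $Ш(A)^{(\dagger)}$, which is the whole group if $p=0$. One calls $A$ *essentially isotrivial* if $A_{\overline K}$ is isogenous to the base change of an abelian variety over $\overline k$.

Our aim is to reprove Theorem H of [Saïdi-Tamagawa], in the general form given in Theorems 4.1 and 4.2 of that paper. Its first half reads as follows (cf. Theorem 3.1).

**Theorem A.** *If $A$ is essentially isotrivial, then $Ш(A)^{(\dagger)}$ is **finite**.*

For the second half, let $\Sigma$ be a nonempty set of primes different from $p$, and put $T^\Sigma A=\prod_{l\in\Sigma}T_lA$. The *discrete Selmer group* $\mathfrak{Sel}^\Sigma(A)$ consists of the classes in $H^1(\pi_1(C),T^\Sigma A)$ whose restriction to every closed point $c$ is the Kummer class of a point of $\mathcal A_c(k(c))$. The *discrete Shafarevich-Tate group* $\mathfrak{Sha}^\Sigma(A)$ is the cokernel of the Kummer map $A(K)\to\mathfrak{Sel}^\Sigma(A)$. We then have the following (cf. Theorem 4.1).

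**Theorem B.** *If $k$ is infinite and $A$ is essentially isotrivial, then $\mathfrak{Sha}^\Sigma(A)=0$. Equivalently, $\mathfrak{Sel}^\Sigma(A)$ is the quotient of $A(K)$ by its prime-to-$\Sigma$ torsion.*

For $p>0$, Saïdi and Tamagawa obtain this up to $p$-torsion. Theorem B is the full essentially isotrivial case of their Conjecture 3.8.

The original proof of Theorem A starts from a specialisation theorem for $H^1$. This yields the finiteness of the Selmer groups, then that of $Ш(A)[N]$ and $Ш(A)/N$, and then control of $Ш(A)$ under isogeny and base change (loc. cit., 1.8, 2.10, 3.9–3.12). The constant case is then treated twice, $l$-adically and modulo $l$. The passage to the discrete groups needs a second, $l$-adic, specialisation theorem, proved with Frattini subgroups and class field theory. It also needs structure theorems for $\mathfrak{Sel}^\Sigma$ and $\mathfrak{Sha}^\Sigma$ (loc. cit., 1.2, 2.5–2.9, 3.3–3.7).

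Three observations make these preparations unnecessary.

1. In the constant case, one count bounds the order of $Ш(A)[N]$ independently of $N$. Its finiteness need not be known beforehand.
2. The isogeny in the definition of essential isotriviality can be chosen to have $p$-power degree. It then has no effect on $Ш(A)^{(\dagger)}$, so general isogenies need not be studied.
3. Given Theorem A, a discrete Selmer class lies in the completion of $A(K)$. One then only has to specialise points, and Néron's classical argument shows that two coprime multiples of the class come from $A(K)$.

We keep from [Saïdi-Tamagawa], §4, the comparison of torsors with homomorphisms out of the torsion of the Jacobian, an idea that goes back to [Milne1] over finite fields. We also keep the appeal to the Tate conjecture for homomorphisms of abelian varieties, in the same two forms. The general results of [Saïdi-Tamagawa] on non-isotrivial abelian varieties are neither used nor reproved here.

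Later work has extended the constant case. [Harari-Szamuely] treats constant commutative groups in characteristic $0$, when $k$ is a number field or $C(k)\neq\emptyset$. [Zhang] includes the $p$-primary part for constant semi-abelian varieties, when $C$ is a proper curve of index prime to $p$ over a global function field. The latter proof also goes through finiteness at each torsion level, vanishing of Tate modules, and vanishing of almost all primary components.

The two bounds needed for the count are established in §1, and the count is made in §2. Theorem A is deduced in §3, and Theorem B in §4.

### Notations and quoted results

We write $G_F$ for the absolute Galois group of a field $F$, and $\delta$ for Kummer maps. If $p=0$, every positive integer counts as prime to $p$, and "$p$-power" means $1$. In §§1–2, $N$ is a positive integer prime to $p$. Beyond basic facts on abelian varieties and Galois cohomology, we use four results.

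**(MW)** The rational points of an abelian variety over a finitely generated field form a finitely generated group ([Lang-Néron]).

**(T)** For abelian varieties $J,B$ over a finitely generated field $k$, the map
$$\operatorname{Hom}_k(J,B)\otimes\mathbb Z_l\to\operatorname{Hom}_{G_k}(T_lJ,T_lB)$$
is bijective for every prime $l\ne p$. The map $\operatorname{Hom}_k(J,B)\to\operatorname{Hom}_{G_k}(J[l],B[l])$ is surjective for almost all $l$. (See [Faltings], §3, for $p=0$. For $p>0$ this is due to Tate, Zarhin and Mori; see [Zarhin], Theorem 1.2 and Corollary 2.7.)

**(J)** Let $X$ be a smooth proper connected curve over a separably closed field of characteristic $p$, and let $j:X\to J$ be the map to its Jacobian defined by a rational point. For $N$ prime to $p$, the pullback of $N:J\to J$ along $j$ is the maximal connected abelian étale covering of $X$ of exponent dividing $N$ ([Milne2], §9).

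**(H)** Let $k$ be infinite and finitely generated, and let $F_1,\dots,F_s\in k(t)[Y]$ be irreducible, not necessarily separable. There are infinitely many $a\in k$ for which all the $F_i(a,Y)$ are defined and irreducible over $k$. (This is Hilbert's irreducibility theorem. See [Lang], Chapter 9, and [Uchida] for the passage from separable to arbitrary polynomials.)

Result (H) is used only for Theorem B.

## §1. Two Uniform Bounds

Let $J$ and $B$ be abelian varieties over $k$, and set
$$E_N=\operatorname{Coker}\big(\operatorname{Hom}_k(J,B)\to\operatorname{Hom}_{G_k}(J[N],B[N])\big),\qquad R_N=\operatorname{Hom}_{G_k}(\mu_N,B[N]).$$
These groups are finite. For coprime $N,N'$ we have $E_{NN'}\simeq E_N\times E_{N'}$ and $R_{NN'}\simeq R_N\times R_{N'}$.

**Lemma 1.1.** *The order of $E_N$ is **bounded** independently of $N$.*

*Proof.* Fix $l\neq p$ and put $H=\operatorname{Hom}(T_lJ,T_lB)$, so that $H/l^m=\operatorname{Hom}(J[l^m],B[l^m])$. The operators $g-1$, for $g\in G_k$, span a $\mathbb Z_l$-submodule of $\operatorname{End}(H)$. Finitely many of them, say $g_1-1,\dots,g_s-1$, already span it. The map $(g_i-1)_i:H\to H^s$ then has kernel $H^{G_k}$, and its reduction modulo $l^m$ has kernel $(H/l^m)^{G_k}$.

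Let $l^{a_1},\dots,l^{a_r}$ be the nonzero elementary divisors of this map. The first part of (T) gives
$$E_{l^m}=\operatorname{Coker}\big(H^{G_k}\to(H/l^m)^{G_k}\big)\simeq\bigoplus_{i=1}^r\mathbb Z/l^{\min(a_i,m)}.$$
So $\sharp E_{l^m}$ is bounded in $m$, and equals $1$ for all $m$ if $E_l=0$. By the second part of (T), $E_l=0$ for almost all $l$. ∎

**Lemma 1.2.** *The order of $R_N$ is **bounded** independently of $N$.*

*Proof.* Extend $B$ to an abelian scheme over a normal finitely generated ring with fraction field $k$. Choose a closed point, with residue field $\mathbb F_q$ and fibre $B_0$, and let $F$ be the Frobenius endomorphism of $B_0$. The kernel of $F-q$ is finite. Otherwise it would contain an abelian subvariety over $\mathbb F_q$ of dimension $g>0$, and on that subvariety $F$ has degree $q^g$ whereas $q$ has degree $q^{2g}$.

For $N$ prime to $q$, a Frobenius element of $G_k$ at the chosen point acts as $q$ on $\mu_N$ and as $F$ on $B[N]\simeq B_0[N]$. Evaluation at a generator of $\mu_N$ therefore embeds $R_N$ in $\operatorname{Ker}(F-q)(\overline{\mathbb F}_q)$. This settles the case $p>0$. If $p=0$, a second closed point, of different residue characteristic, takes care of the powers of the one remaining prime. ∎

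**Remark 1.3.** Both bounds are known. One has $E_N\simeq\operatorname{Ext}^1_k(J,B)[N]$, and over number fields Milne and Ramachandran deduced the finiteness of $\operatorname{Ext}^1_k(J,B)$ from (T) (cf. [Papanikolas-Ramachandran], Theorem 2). Lemma 1.2 is dual to the finiteness of the coinvariants of the Tate module in [Katz-Lang], which is also proved by reduction to a finite field.

## §2. The Constant Case

In this section $X$ is a smooth, proper, geometrically connected curve over $k$, and $C=X\setminus S$ for a finite set $S\subset X(k)$. We assume given a point $o\in C(k)$. Let $J$ be the Jacobian of $X$, and regard the map $j:X\to J$ defined by $o$ as a point of $J(K)$. Let $B$ be an abelian variety over $k$.

**Proposition 2.1.** *For every $N$ prime to $p$,*
$$\sharp\,Ш(B_K,C)[N]\ \le\ \sharp E_N\cdot(\sharp R_N)^{\sharp S}.$$
*Consequently $Ш(B_K,C)^{(\dagger)}$ is **finite**.*

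*Proof.* Let $V\subset H^1(G_K,B[N])$ be the inverse image of $Ш(B_K,C)[N]$. By the Kummer sequence, $V$ maps onto $Ш(B_K,C)[N]$. We construct subgroups $V\supset V_1\supset V_2$ such that
$$V/V_1\hookrightarrow R_N^{\,S},\qquad V_1/V_2\hookrightarrow E_N,$$
and such that $V_2$ maps to zero in $H^1(G_K,B)$.

Put $\Delta=G_{Kk^{\rm sep}}=\operatorname{Ker}(G_K\to G_k)$. This group acts trivially on $B[N]$ and contains the inertia groups at all closed points of $X$. Each $\xi\in V$ thus restricts to a $G_K$-equivariant homomorphism $\xi_\Delta:\Delta\to B[N]$.

*Step 1.* At a closed point $c\in C$, the class $\xi$ is the Kummer class of a point of $B(K_c)=B(\mathcal O_c)$. As multiplication by $N$ is finite étale, $\xi_\Delta$ kills the inertia groups at $c$.

At a point $s\in S$, the restriction of $\xi_\Delta$ to an inertia group $I_s$ factors through the tame character $I_s\twoheadrightarrow\mu_N$. The resulting map $\mu_N\to B[N]$ is $G_k$-equivariant, because the decomposition group at $s$ maps onto $G_k$. This defines a homomorphism $V\to R_N^{\,S}$. Let $V_1$ be its kernel.

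*Step 2.* For $\xi\in V_1$, the homomorphism $\xi_\Delta$ is unramified on all of $X$. By (J), the equivariant homomorphism $\delta(j)_\Delta:\Delta\to J[N]$ is surjective, and
$$\xi_\Delta=f_\xi\circ\delta(j)_\Delta$$
for a unique $f_\xi:J[N]\to B[N]$. By uniqueness, $f_\xi$ is $G_k$-equivariant and additive in $\xi$. This defines a homomorphism $V_1\to E_N$. Let $V_2$ be its kernel.

*Step 3.* For $\xi\in V_2$, the map $f_\xi$ is induced by some $u\in\operatorname{Hom}_k(J,B)$. The point $u(j)\in B(K)$ satisfies
$$\delta(u(j))_\Delta=u\circ\delta(j)_\Delta=\xi_\Delta.$$
Hence $\xi-\delta(u(j))$ is inflated from $H^1(G_k,B[N])$. The image of $\xi$ in $H^1(G_K,B)$ is therefore the class of $Y_K$ for a $B$-torsor $Y$ over $k$. This class is trivial at $o$, and $Y$ is proper, so $Y(\mathcal O_o)=Y(K_o)\neq\emptyset$. Reduction gives $Y(k)\neq\emptyset$, and the class is zero.

This proves the inequality. By Lemmas 1.1 and 1.2, the groups $Ш(B_K,C)[N]$ have bounded order. Their directed union $Ш(B_K,C)^{(\dagger)}$ is therefore finite. ∎

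## §3. The Isotrivial Case

We return to the setting of §0.

**Theorem 3.1.** *If $A$ is essentially isotrivial, then $Ш(A)^{(\dagger)}$ is **finite**.*

We need one standard fact. Its Galois case is also used in [Saïdi-Tamagawa], Proposition 3.12.

**Lemma 3.2.** *For a finite extension $L/K$, only finitely many classes of order prime to $p$ in $H^1(G_K,A)$ become trivial over $L$.*

*Proof.* After enlarging $L$, we may assume that it contains a Galois extension $L_0$ of $K$ with $L^q\subset L_0$ for some $p$-power $q$. Identify $G_L$ with $G_{L_0}$. Multiplication by $q$ factors through the relative $q$-Frobenius, so it maps $A(L^{\rm sep})$ into $A(L_0^{\rm sep})$. Hence $q$ kills the kernel of $H^1(G_{L_0},A)\to H^1(G_L,A)$.

The classes in question are thus already trivial over $L_0$, and lie in $H^1(\operatorname{Gal}(L_0/K),A(L_0))$. This group is finitely generated by (MW) and killed by $[L_0:K]$, so it is finite. ∎

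*Proof of Theorem 3.1.* Choose an abelian variety $B$ over $\overline k$ and an isogeny $\psi:B_{\overline K}\to A_{\overline K}$. The prime-to-$p$ part of $\operatorname{Ker}\psi$ is étale and consists of torsion points of $B(\overline K)$, all of which lie in $B(\overline k)$. Replace $B$ by its quotient by this subgroup. Then $\psi$ has $p$-power degree $q$, so there is a homomorphism $\varphi:A_{\overline K}\to B_{\overline K}$ with $\psi\varphi=q$.

The maps $\varphi,\psi$ are defined over a finite extension of $K\overline k$. Let $X$ be the smooth proper curve over $\overline k$ with this function field. Let $C'\subset X$ be the normalisation of $C_{\overline k}$ in this field, and choose $o\in C'(\overline k)$. The objects $B$, $X$, $C'\to C$, $o$, $\varphi$, $\psi$ and the points of $X\setminus C'$ all descend to a finite extension $k'$ of $k$. We keep their names and put $L=k'(X)$.

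If $c'\in C'$ lies over $c\in C$, then $K_c\subset L_{c'}$. So $x\mapsto\varphi_*(x_L)$ defines a homomorphism
$$Ш(A,C)^{(\dagger)}\to Ш(B_L,C')^{(\dagger)}.$$
Its target is finite by Proposition 2.1, applied over $k'$. If $x$ is in its kernel, then $qx_L=\psi_*\varphi_*(x_L)=0$, whence $x_L=0$. The kernel is therefore finite by Lemma 3.2. ∎

## §4. Discrete Selmer Groups

In this section $k$ is **infinite**. For $P\in A(K)=\mathcal A(C)$, let $P_c\in\mathcal A_c(k(c))$ denote its value at $c$.

**Theorem 4.1.** *If $Ш(A)^{(\dagger)}$ is finite, then $\mathfrak{Sha}^\Sigma(A)=0$. By Theorem 3.1, this applies whenever $A$ is essentially isotrivial.*

The proof rests on the next lemma, which is the mechanism of Néron's specialisation theorem (cf. [Serre], 11.1, and compare [Saïdi-Tamagawa], Proposition 1.10). The integer $n$ may be divisible by $p$.

**Lemma 4.2.** *For every $n>0$ there is a closed point $c\in C$ with the following property. If $P\in A(K)$ and $Q\in\mathcal A_c(k(c))$ satisfy $nQ=P_c$, then there is $P'\in A(K)$ with $nP'=P$ and $P'_c=Q$.*

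*Proof.* For $P''\in A(K)$, we may replace $(P,Q)$ by $(P-nP'',Q-P''_c)$. So it suffices to let $P$ run through a set of representatives of $A(K)/n$, which is finite by (MW).

The corresponding schemes $[n]^{-1}(P)\subset\mathcal A$ are finite and flat over $C$, and $Q$ is a $k(c)$-point of a reduced irreducible component of $[n]^{-1}(P)$. Components of degree $1$ over $C$ are sections, since $C$ is normal. Let $Z_1,\dots,Z_s$ be all the other components, for all the representatives $P$. It suffices to find $c$ such that no $Z_i$ has a $k(c)$-point above $c$.

Choose $t\in K$ such that $K/k(t)$ is finite and separable, of degree $d$ say, and choose $\alpha_i\in k(Z_i)\setminus K$. Since $K/k(t)$ is separable, the primitive element theorem gives $K(\alpha_i)=k(t)(\beta_i)$ for some $\beta_i$. The minimal polynomial $F_i(t,Y)$ of $\beta_i$ over $k(t)$ has degree $>d$.

By (H), all the $F_i(a,Y)$ are irreducible for infinitely many $a\in k$. For all but finitely many of these $a$, there is a closed point $c\in C$ with $t(c)=a$ such that each $\beta_i$ is regular at every point $z\in Z_i$ above $c$. Then $\beta_i(z)$ is a root of $F_i(a,Y)$, and so $[k(z):k]>d\ge[k(c):k]$. ∎

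*Proof of Theorem 4.1.* Put $M=A(K)$, $M_c=\mathcal A_c(k(c))$ and $\Lambda=\prod_{l\in\Sigma}\mathbb Z_l$. By (MW), Kummer theory gives an exact sequence
$$0\to M\otimes\Lambda\to H^1(G_K,T^\Sigma A)\to T^\Sigma H^1(G_K,A)$$
and injections $M_c\otimes\Lambda\hookrightarrow H^1(G_{k(c)},T^\Sigma\mathcal A_c)$. We regard $H^1(\pi_1(C),T^\Sigma A)$ as a subgroup of $H^1(G_K,T^\Sigma A)$ by inflation. It contains $M\otimes\Lambda$, and the Kummer maps commute with specialisation.

Let $\xi\in\mathfrak{Sel}^\Sigma(A)$. Its restriction to a closed point $c$ is $\delta(Q_c)$ for some $Q_c\in M_c$. By Hensel's lemma, $Q_c$ lifts to $\mathcal A(\mathcal O_c)$. Since $\pi_1(\operatorname{Spec}\mathcal O_c)=G_{k(c)}$, the pullback of $\xi$ to $\mathcal O_c$, and hence to $K_c$, is the Kummer class of this lift. The image of $\xi$ in $T^\Sigma H^1(G_K,A)$ therefore lies in $T^\Sigma Ш(A)$, which is zero by hypothesis. Thus $\xi\in M\otimes\Lambda$, and its image in each $M_c\otimes\Lambda$ is $Q_c\otimes1$.

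**Claim.** *For every $m>0$ there is an integer $e>0$ prime to $m$ with $e\xi\in M\otimes 1$.*

To see this, apply Lemma 4.2 with $n=2m\cdot\sharp M^{\rm tor}$. Taking $Q=0$ shows that the kernel of $M\to M_c$ is $n$-divisible. Being finitely generated, this kernel is finite. It is then killed by $n$, hence zero. We may therefore view $M$ as a subgroup of $M_c$.

The lemma also shows that $M_c/M$ has no nonzero $n$-torsion. So the order $e$ of its torsion subgroup $M'/M$ is prime to $m$. As $M_c/M'$ is free, there is a projection $M_c\to M'$. Multiplying it by $e$ gives a homomorphism $r:M_c\to M$ whose restriction to $M$ is multiplication by $e$. Applying $r\otimes\Lambda$ to $\xi=Q_c\otimes1$ yields $e\xi=r(Q_c)\otimes1$, which proves the claim.

Use the claim with $m=1$ to obtain $e$, and then with $m=e$ to obtain $e'$. Both $e\xi$ and $e'\xi$ lie in $M\otimes1$, and $e,e'$ are coprime. Hence $\xi\in M\otimes1$. ∎
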